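\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathcal R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bS}{\mathbf S}
\newcommand{\LL}{\mathrm L}
\newcommand{\dd}{\partial}

\title{\bf Commutativity of the Q-operator\\ from Baxter's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
By a theorem of Derkachov, the trace of a product of $s\ell(2)$-invariant
R-matrices over a Verma module is a two-parametric Q-operator for the generic
inhomogeneous XXX spin chain. We prove this theorem without any Yang--Baxter
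relation for these R-matrices. After a formal twist, the two Baxter equations
become recursions which express the trace through the ordinary transfer matrix,
and commutativity follows. The factorization of the Q-operator is obtained by a
shift of the summation index. We also prove that the untwisted trace converges
for an open set of spins and continues analytically to all generic spins.

{\small\tableofcontents}

\section{Introduction}

A Q-operator of an integrable spin chain must satisfy Baxter's difference
equation, and it must form a commutative family together with the transfer
matrix~\cite{Bax}. These two requirements are usually proved separately. We show
that for the XXX chain with generic spins the second can be deduced from the first.

Consider a chain with spins $\ell_k\in\C$ and inhomogeneities $\delta_k\in\C$,
$k=1,\dots,N$. Its quantum space is $H=\C[z_1,\dots,z_N]$, and $s\ell(2)$ acts by
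$$
\bS=\sum_k(z_k\dd_k+\ell_k),\qquad \bS_-=-\sum_k\dd_k,\qquad
\bS_+=\sum_k(z_k^2\dd_k+2\ell_kz_k).
$$
We write $u_k^\pm=u+\delta_k\pm\ell_k$. The transfer matrix is
$$
\bt(u)=\tr\LL_1(u)\cdots\LL_N(u),\qquad
\LL_k(u)=\begin{pmatrix}u_k^++z_k\dd_k&-\dd_k\\
z_k^2\dd_k+2\ell_kz_k&u_k^--z_k\dd_k\end{pmatrix}.
$$
The auxiliary space is $V_0=\C[z_0]$. Let $\PP_{k0}$ interchange $z_k$ and $z_0$,
and put $(a)_n=a(a+1)\cdots(a+n-1)$. The R-matrix of~\cite{D1,D2} is
$\R_{k0}(u|v)=\PP_{k0}\RR^+_{k0}(u)\RR^-_{k0}(v)$, where
\begin{equation}\label{defR}
\begin{aligned}
\RR^+_{k0}(u)\,(z_0-z_k)^n&=\frac{(2\ell_k)_n}{(1-u_k^-)_n}\,(z_0-z_k)^n,\\
\RR^-_{k0}(v)\,(z_k-z_0)^n&=\frac{(v_k^+)_n}{(2\ell_k)_n}\,(z_k-z_0)^n .
\end{aligned}
\end{equation}
Here $\RR^+_{k0}$ commutes with multiplication by every variable except $z_0$,
and $\RR^-_{k0}$ with multiplication by every variable except $z_k$. Our $u,v$ are
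the parameters $u_1,u_2$ of~\cite{D2}: for spectral parameter $\lambda$ and auxiliary
spin $\ell_0$ they are $u=1+\lambda-\ell_0$ and $v=\lambda+\ell_0$.

For an operator $A$ on $H[z_0]$ and $\Psi\in H$, let $A_{jm}\Psi=[z_0^j]A(z_0^m\Psi)$,
where $[z_0^j]$ extracts the coefficient of $z_0^j$. Form the monodromy operators
$$
\T(u|v)=\R_{10}(u|v)\cdots\R_{N0}(u|v),\qquad
\T^\pm(u)=\PP_{10}\RR^\pm_{10}(u)\cdots\PP_{N0}\RR^\pm_{N0}(u)
$$
and their traces over $V_0$,
\begin{equation}\label{defQ}
\Q(u|v)=\sum_{m\ge0}\T_{mm}(u|v),\qquad \Q_\pm(u)=\sum_{m\ge0}\T^\pm_{mm}(u).
\end{equation}
Each term preserves the space $H_n$ of homogeneous polynomials of degree $n$, so
these are series of finite matrices. Finally, put
$$
\sigma=2\sum_k\ell_k,\qquad \Delta_\pm(u)=\prod_ku_k^\pm,\qquad
\widetilde\Delta(u)=\frac{\Delta_+(u-1)\Delta_-(u)}{\Delta_-(u-1)}.
$$

\medskip\noindent{\bf Theorem.} {\it
Suppose that none of the numbers $2\ell_k$, $1-u_k^-$ lies in $\{0,-1,-2,\dots\}$.
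The series \eqref{defQ} converge absolutely for $\re\sigma>1$ and continue
analytically to $\sigma\notin\{1,0,-1,\dots\}$. The following properties hold as
identities of meromorphic functions of the parameters:
\begin{itemize}
\item invariance: $\Q(u|v)$ commutes with $\bS$, $\bS_-$ and $\bS_+$;
\item commutativity and exchange of parameters:
\begin{equation}\label{comm}
\begin{gathered}
\Q(u|v)\,\bt(u')=\bt(u')\,\Q(u|v),\\
\Q(u|v)\Q(u'|v')=\Q(u'|v)\Q(u|v')=\Q(u|v')\Q(u'|v)=\Q(u'|v')\Q(u|v);
\end{gathered}
\end{equation}
\item Baxter's equation in the second parameter:
$$
\Q(u|v)\,\bt(v)=\Delta_+(v)\Q(u|v+1)+\Delta_-(v)\Q(u|v-1);
$$
\item Baxter's equation in the first parameter:
$$
\bt(u)\,\Q(u|v)=\widetilde\Delta(u)\Q(u-1|v)+\Delta_-(u)\Q(u+1|v);
$$
\item factorization: $\Q(u|v)=\Q_+(u)\,\PP\,\Q_-(v)$, where
$\PP\Psi=\Psi(z_2,\dots,z_N,z_1)$.
\end{itemize}}

The five properties were found by Derkachov~\cite{D2}. He derives Baxter's
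equations from the defining relations of the $\RR$-operators, commutativity from
the Yang--Baxter equation in three Verma modules, and the exchange of parameters
from two further three-term relations. He omits the proof of the factorization and
does not discuss convergence. Derkachov and Manashov proved the factorization for
the homogeneous chain with integral kernels~\cite{DM1} and later treated twisted
$s\ell(N)$ chains~\cite{DM2}. The simplest treatment known to us is that of Chicherin,
Derkachov, Karakhanyan and Kirschner~\cite{CDKK}, written for the homogeneous chain.
It rests on the same three relations in three Verma modules. They must first be
established, by computation or by representation theory, and are then applied under
a trace over two infinite-dimensional spaces.

The proof below needs none of these relations, no double trace and no inverse of
$\R_{k0}$. Its main step is the formula
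$$
\Q^\tau(u|v)=\frac{p(u)\,q(v)}{1-\tau}\qquad\text{on }H_n
$$
for the trace with a formal twist $\tau$. The coefficients of the series $p$ and $q$ are
polynomials in the coefficients of the twisted transfer matrix, so all the relations
\eqref{comm} follow at once. From the theory of integrable systems we use only the
commutativity of transfer matrices with auxiliary space $\C^2$.

Several ingredients are borrowed. The derivation of Baxter's equation by
triangularization goes back to Baxter~\cite{Bax} and to Pasquier and Gaudin~\cite{PG}.
We use it in the form given in~\cite{D2}, but check the local identities directly on
monomials. The averages of Section~2 are an algebraic form of the beta integrals
of~\cite{D0,D2}. The twist is a standard regulator of such
traces~\cite{Kor,DM2,BLMS,CDKK}. The idea that the coefficients of the polynomial
solution of Baxter's equation belong to the algebra generated by the transfer matrix
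appears, for example, in the work of Mukhin, Tarasov and Varchenko~\cite{MTV}.
What we add is to apply it to both parameters of the trace, and to use it in place of
the Yang--Baxter equation.

Section~2 writes the monodromy as a substitution of variables. Section~3 gives the
factorization and Baxter's equations for the twisted chain, and Section~4 deduces
commutativity. These three sections are purely algebraic. Section~5 removes the twist
and proves invariance, and Section~6 contains concluding remarks. The Appendix, on
which the proof does not depend, checks that \eqref{defR} gives a solution of the
defining equation of the R-matrix.

\section{The R-matrix as a substitution of variables}

Introduce variables $\alpha_k,\beta_k$ and define a linear average on polynomials in
them by
\begin{equation}\label{mean}
\Big\langle\prod_k\alpha_k^{i_k}\beta_k^{j_k}\Big\rangle
=\prod_k\frac{(2\ell_k)_{i_k}}{(1-u_k^-)_{i_k}}\cdot\frac{(v_k^+)_{j_k}}{(2\ell_k)_{j_k}} .
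\end{equation}
Put
\begin{equation}\label{wy}
w_0=z_0,\qquad w_k=w_{k-1}+\alpha_k(z_k-w_{k-1}),\qquad
y_k=w_k+\beta_k(w_{k-1}-w_k).
\end{equation}

\begin{prop}
For every polynomial $F(z_0,z_1,\dots,z_N)$,
\begin{equation}\label{subst}
\T(u|v)F=\big\langle F(w_N,y_1,\dots,y_N)\big\rangle .
\end{equation}
The same formula gives $\T^+(u)F$ if all $\beta_k$ are replaced by $1$, and
$\T^-(v)F$ if all $\alpha_k$ are replaced by $1$.
\end{prop}

By \eqref{defR}, the operator $\RR^+_{k0}$ is the average of the substitution
$z_0\mapsto z_k+\alpha_k(z_0-z_k)$, and $\RR^-_{k0}$ is the average of
$z_k\mapsto z_0+\beta_k(z_k-z_0)$. Hence
$$
(\R_{k0}F)(z_0,z_k)=\big\langle F\big(w,\,w+\beta_k(z_0-w)\big)\big\rangle,
\qquad w=z_0+\alpha_k(z_k-z_0).
$$
Composing these substitutions for $k=1,\dots,N$ gives \eqref{subst}. Setting
$\beta_k=1$ removes the factor $\RR^-_{k0}$, and setting $\alpha_k=1$ removes
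$\RR^+_{k0}$. \hfill$\square$

\section{The twisted chain: factorization and Baxter's equations}

Let $\tau$ be a formal variable. We extend scalars to the field $K=\C((\tau))$ and put
$$
\Tr_\tau A=\sum_{m\ge0}\tau^mA_{mm},\qquad
\Q^\tau=\Tr_\tau\T,\qquad \Q^\tau_\pm=\Tr_\tau\T^\pm,
$$
$$
\bt^\tau(u)=\tr\big(D\,\LL_1(u)\cdots\LL_N(u)\big),\qquad
D=\begin{pmatrix}\tau&0\\0&1\end{pmatrix},\qquad
\PP^\tau\Psi=\Psi(z_2,\dots,z_N,z_1/\tau).
$$
By \eqref{mean} and \eqref{subst}, the coefficient of each power of $\tau$ in these
traces is polynomial in $v$, rational in $u$ and bounded as $u\to\infty$.

\begin{prop}\label{Pfact}
$\Q^\tau(u|v)=\Q^\tau_+(u)\,\PP^\tau\,\Q^\tau_-(v)$.
\end{prop}

For a polynomial $\Phi(x_0,\dots,x_N)$ let
$$
E\,\Phi=\sum_{m\ge0}\tau^m\,[z_0^m]\big\langle w_N^m\,\Phi(w_0,\dots,w_N)\big\rangle .
$$
Since $w_0=z_0$, the shift $m\mapsto m+1$ gives $E(x_0\Phi)=\tau E(x_N\Phi)$. Thus
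$x_N$ may be replaced by $x_0/\tau$ under $E$. Given $\Psi\in H$, take
\begin{equation}\label{Phi}
\Phi=\big\langle\Psi\big(x_1+\beta_1(x_0-x_1),\dots,x_N+\beta_N(x_{N-1}-x_N)\big)\big\rangle .
\end{equation}
By \eqref{subst} we have $\T^-(z_0^m\Psi)=z_N^m\,\Phi(z_0,\dots,z_N)$, and the three
traces are
\begin{equation}\label{three}
\Q^\tau\Psi=E\,\Phi,\qquad
\Q^\tau_+\Psi=E\,\Psi(x_0,\dots,x_{N-1}),\qquad
\Q^\tau_-\Psi=\Phi(\tau z_N,z_1,\dots,z_N).
\end{equation}
Therefore
$\Q^\tau_+\PP^\tau\Q^\tau_-\Psi=E\,\Phi(x_0,\dots,x_{N-1},x_0/\tau)=E\,\Phi=\Q^\tau\Psi$.
\hfill$\square$

\begin{prop}\label{Pbax}
The twisted traces satisfy
\begin{align}
\Q^\tau_-(u)\,\bt^\tau(u)&=\tau\Delta_+(u)\Q^\tau_-(u+1)+\Delta_-(u)\Q^\tau_-(u-1),\label{B-}\\
\bt^\tau(u)\,\Q^\tau_+(u)&=\tau\widetilde\Delta(u)\Q^\tau_+(u-1)+\Delta_-(u)\Q^\tau_+(u+1).\label{B+}
\end{align}
\end{prop}

We first work at one site and drop the index $k$ from the parameters. Write $\LL[z]$
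for the Lax operator in the variable $z$, and put
$M(z)=\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$. Matrix
multiplication gives $M(x)^{-1}\LL[z]M(x)=\LL[z-x]$ for any other variable $x$.
Since $\RR^-$ commutes with $z_0$ and $\RR^+$ with $z_k$,
\begin{equation}\label{conj}
\begin{aligned}
M(z_0)^{-1}\,\PP_{k0}\RR^-\LL_k\,M(z_0)&=\PP_{k0}\,M(z)^{-1}\RR^-\LL[z],&\quad z&=z_k-z_0,\\
M(z_0)^{-1}\,\LL_k\PP_{k0}\RR^+\,M(z_0)&=\PP_{k0}\,\LL[z]\,\RR^+M(z),&z&=z_0-z_k .
\end{aligned}
\end{equation}
Let $r_n(u)=(u^+)_n/(2\ell)_n$ and $c_n(u)=(2\ell)_n/(1-u^-)_n$ be the eigenvalues of
$\RR^-(u)$ and $\RR^+(u)$ on $z^n$. Then
\begin{align*}
M(z)^{-1}\RR^-\LL[z]\,z^n&=
\begin{pmatrix}(u^++n)r_n&*\\
z\big((2\ell+n)r_{n+1}-(u^++n)r_n\big)&(u^--n)r_n+nr_{n-1}\end{pmatrix}z^n\\
&=\begin{pmatrix}u^+r_n(u+1)&*\\0&u^-r_n(u-1)\end{pmatrix}z^n,\\[2mm]
\LL[z]\,\RR^+M(z)\,z^n&=
\begin{pmatrix}(u^++n)c_n-(n+1)c_{n+1}&*\\
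z\big((2\ell+n)c_n-(n+1-u^-)c_{n+1}\big)&(u^--n)c_n\end{pmatrix}z^n\\
&=\begin{pmatrix}\frac{u^-(u^+-1)}{u^--1}\,c_n(u-1)&*\\0&u^-c_n(u+1)\end{pmatrix}z^n .
\end{align*}
In the two diagonal entries with two terms we used
$(u^--j)(u^++j-1)+j(2\ell+j-1)=u^-(u^+-1)$, with $j=n$ and $j=n+1$ respectively.

Now multiply the triangular matrices \eqref{conj} over $k$. The entries of $\LL_j$
commute with $\PP_{k0}\RR^\pm_{k0}$ for $j\ne k$. So each of $\T^-(u)\LL_1\cdots\LL_N$ and
$\LL_1\cdots\LL_N\T^+(u)$ has the form $M(z_0)UM(z_0)^{-1}$ with
$U=\left(\begin{smallmatrix}X&Y\\0&Z\end{smallmatrix}\right)$, where respectively
$$
(X,Z)=\big(\Delta_+\T^-(u+1),\ \Delta_-\T^-(u-1)\big),\qquad
(X,Z)=\big(\widetilde\Delta\,\T^+(u-1),\ \Delta_-\T^+(u+1)\big).
$$
In both cases
$$
\tr\big(D\,M(z_0)UM(z_0)^{-1}\big)=\tau X+Z+(z_0Y-\tau Yz_0).
$$
A shift of $m$ shows that $\Tr_\tau(z_0Y)=\tau\Tr_\tau(Yz_0)$. Applying $\Tr_\tau$
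therefore gives \eqref{B-} and \eqref{B+}. \hfill$\square$

\section{Commutativity from Baxter's equations}

Fix $n$. Let $\mathcal B$ be the unital $K$-algebra generated by the coefficients of the
polynomial $\bt^\tau(u)$, restricted to $H_n$. It is commutative by the usual
argument~\cite{Fad}. Namely, let $\Pi$ be the flip of $\C^2\otimes\C^2$. The relation
$$
(u-v+\Pi)\,(\LL(u)\otimes1)(1\otimes\LL(v))=(1\otimes\LL(v))(\LL(u)\otimes1)\,(u-v+\Pi)
$$
holds for each $\LL_k$ by the commutation relations of $s\ell(2)$. It also holds for the
constant matrix $D$, hence for $D\LL_1\cdots\LL_N$. Taking the trace over
$\C^2\otimes\C^2$ after inverting $u-v+\Pi$ gives $[\bt^\tau(u),\bt^\tau(v)]=0$.

We restrict all operators to $H_n$ and expand rational functions of $u$ at infinity,
separately for each power of $\tau$. Then $\Q^\tau_+(u)$ becomes a formal power series
in $u^{-1}$ with matrix coefficients over $K$. By \eqref{three}, $\Q^\tau_-(v)$ is a
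polynomial in $v$.

\begin{prop}\label{Pmain}
There are formal series $p(u)=u^{-n}+O(u^{-n-1})$ and $q(v)=v^n+O(v^{n-1})$ with
coefficients in $\mathcal B$, and matrices $C_\pm$ independent of $u,v$, such that
\begin{equation}\label{pq}
\Q^\tau_+(u)=p(u)\,C_+,\qquad \Q^\tau_-(v)=C_-\,q(v),\qquad
\Q^\tau(u|v)=\frac{p(u)\,q(v)}{1-\tau}.
\end{equation}
\end{prop}

The definitions of $\bt^\tau$ and $\widetilde\Delta$ give
$$
\bt^\tau(u)=\tau\Delta_+(u)+\Delta_-(u)+(\tau-1)\,n\,u^{N-1}+O(u^{N-2}),\qquad
\widetilde\Delta(u)=\Delta_+(u)+O(u^{N-2}).
$$
Hence, for every integer $s$,
\begin{align*}
u^s\,\bt^\tau(u)-\tau\Delta_+(u)\,(u+1)^s-\Delta_-(u)\,(u-1)^s&=(\tau-1)(n-s)\,u^{s+N-1}+\cdots,\\
u^s\,\bt^\tau(u)-\tau\widetilde\Delta(u)\,(u-1)^s-\Delta_-(u)\,(u+1)^s&=(\tau-1)(n+s)\,u^{s+N-1}+\cdots,
\end{align*}
where the dots are lower powers of $u$ with coefficients in $\mathcal B$. Write
$\Q^\tau_-(u)=\sum F_su^s$ and $\Q^\tau_+(u)=\sum G_su^s$. Equations \eqref{B-} and
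\eqref{B+} become
$$
(1-\tau)(n-s)\,F_s=\sum_{r>s}F_r\,a_{rs},\qquad
(1-\tau)(n+s)\,G_s=\sum_{r>s}b_{rs}\,G_r,\qquad a_{rs},b_{rs}\in\mathcal B,
$$
and both sums are finite. The highest nonzero coefficients can thus only be $F_n$ and
$G_{-n}$. Downward induction gives $F_s\in F_n\mathcal B$ and $G_s\in\mathcal B\,G_{-n}$.
This proves the first two formulae in \eqref{pq}, with $C_-=F_n$ and $C_+=G_{-n}$.

By Proposition~\ref{Pfact}, $\Q^\tau(u|v)=p(u)\,C\,q(v)$, where
$C=C_+\PP^\tau C_-$ is the coefficient of $u^{-n}v^n$ in $\Q^\tau(u|v)$. To find $C$,
apply \eqref{subst} to $z_0^m\Psi$ with $\Psi=\prod z_k^{n_k}\in H_n$:
$$
\T(z_0^m\Psi)=\Big\langle w_N^m\prod_k\big(w_k+\alpha_k\beta_k(w_{k-1}-z_k)\big)^{n_k}\Big\rangle .
$$
The leading terms of $\langle\beta_k^j\rangle$ and $\langle\alpha_k^j\rangle$ are
$v^j/(2\ell_k)_j$ and $(2\ell_k)_j(-u)^{-j}$. To reach $v^n$ we must choose the term with
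$\alpha_k\beta_k$ in all $n$ factors. Any further power of an $\alpha$ then lowers the
order in $u$ below $u^{-n}$, so each remaining $w_j$ may be replaced by $z_0$. The
factors $(2\ell_k)_{n_k}$ cancel, and the coefficient of $u^{-n}v^n$ is
$z_0^m\prod_k(z_k-z_0)^{n_k}$. Its coefficient of $z_0^m$ is $\Psi$. Therefore
$C=\sum_m\tau^m=(1-\tau)^{-1}$. \hfill$\square$

\medskip
Since $\mathcal B$ is commutative, \eqref{pq} implies all the relations \eqref{comm} for
$\Q^\tau$ and $\bt^\tau$. We obtain them for the expansions at infinity. Rational functions
are determined by these expansions, so the relations hold for each power of $\tau$ as
identities of rational functions.

\section{Back to the periodic chain: convergence and $s\ell(2)$-invariance}

\begin{prop}\label{Pas}
Let $f(m)$ be a matrix entry of $\T_{mm}$, $\T^+_{mm}$ or $\T_{m+1,m}$ in the basis of
monomials. For every $J\ge0$,
\begin{equation}\label{as}
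f(m)=\sum_{0\le j<J}f_j\,m^{-\sigma-j}+O(m^{-\re\sigma-J}),\qquad m\to\infty .
\end{equation}
The $f_j$ are holomorphic, and the estimate is locally uniform, in the domain
$2\ell_k,\,1-u_k^-\notin\{0,-1,\dots\}$.
\end{prop}

By \eqref{subst} we must estimate $[z_0^{m+r}]\langle w_N^m\Phi(w_0,\dots,w_N)\rangle$,
where $r\in\{0,1\}$ and $\Phi$ is either \eqref{Phi} or $\Psi(x_0,\dots,x_{N-1})$. Expand
in $z_0$:
$$
w_N=\kappa z_0+\rho,\qquad \kappa=\prod_k(1-\alpha_k),\qquad
\Phi(w_0,\dots,w_N)=\sum_j\Phi_jz_0^j .
$$
The required coefficient is $\sum_{j\ge0}\binom mj\langle\kappa^{m-j}\rho^j\Phi_{j+r}\rangle$,
and $\rho$ vanishes when all $\alpha_k=0$. So for large $m$ the entry $f(m)$ is a fixed
finite linear combination of the terms
$$
\binom mj\prod_k\big\langle\alpha_k^{i_k}(1-\alpha_k)^{m-j}\big\rangle
=\binom mj\prod_k\frac{(2\ell_k)_{i_k}\,(1-u_k^+)_{m-j}}{(1-u_k^-)_{m-j+i_k}},
\qquad \sum_ki_k\ge j .
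$$
The equality is the Chu--Vandermonde sum. Recall that $\Gamma(m+a)/\Gamma(m+b)$ has an
asymptotic expansion $m^{a-b}(1+g_1/m+g_2/m^2+\cdots)$, locally uniform in $a,b$, with
$g_i$ polynomial in $a,b$~\cite{TE}. Each of our terms is therefore
$m^{-\sigma+j-\sum i_k}$ times an asymptotic series in $1/m$ with holomorphic
coefficients. This proves \eqref{as}. \hfill$\square$

\medskip
We now complete the proof of the Theorem. Let first $\re\sigma>1$. By \eqref{as} the
series $\Q^\tau$ and $\Q^\tau_+$ converge absolutely at $\tau=1$, and by \eqref{three} the
series $\Q^\tau_-$ terminates on each $H_n$. So we may set $\tau=1$ in the twisted relations
\eqref{comm} and in Propositions~\ref{Pfact} and~\ref{Pbax}. This gives commutativity,
the factorization and Baxter's equations for $\Q_\pm$. Multiplying the equation for
$\Q_-$ by $\Q_+\PP$ on the left, and the equation for $\Q_+$ by $\PP\Q_-$ on the right,
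gives the two equations for $\Q(u|v)$.

Next we prove invariance. The operator $\Q=\Q(u|v)$ preserves degree, so it commutes
with $\bS$. The substitution \eqref{wy} commutes with a common translation of all
variables, so $\T$ commutes with $\bS_--\dd_0$. The diagonal blocks of this relation read
$$
[\bS_-,\T_{mm}]=(m+1)\T_{m+1,m}-m\,\T_{m,m-1}.
$$
The sum over $m$ telescopes, and $(m+1)\T_{m+1,m}\to0$ by \eqref{as}. Thus $[\bS_-,\Q]=0$.

For $\bS_+$, write $\LL_k=u+\delta_k+\Sigma_k$. Then $\tr\Sigma_k=0$, and
$\tr\Sigma_k^2=2\ell_k(\ell_k-1)$ is a scalar. For $N\ge2$ the coefficient of $u^{N-2}$ in
$\bt(u)$ is $\sum_{j<k}\tr\Sigma_j\Sigma_k$ plus a scalar. So it differs by a scalar from
the Casimir operator
$$
\tfrac12\tr(\Sigma_1+\dots+\Sigma_N)^2=\bS^2-\bS+\bS_+\bS_- .
$$
For $N=1$ the Casimir operator is itself a scalar. In both cases $\Q$ commutes with it,
and hence $[\Q,\bS_+]\bS_-=0$. Since $\bS_-$ maps $H$ onto $H$, we get $[\Q,\bS_+]=0$.

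Finally we remove the condition $\re\sigma>1$. For any $J$, with $\zeta$ the Riemann zeta
function,
$$
\sum_{m\ge0}f(m)=f(0)+\sum_{m\ge1}\Big(f(m)-\sum_{j<J}f_jm^{-\sigma-j}\Big)
+\sum_{j<J}f_j\,\zeta(\sigma+j).
$$
By Proposition~\ref{Pas} the right side is holomorphic for $\re\sigma>1-J$,
$\sigma\notin\{1,0,-1,\dots\}$. This gives the analytic continuation. On each $H_n$ the
five properties are identities between finite matrices, so they persist under
continuation. The Theorem is proved. \hfill$\square$

\section{Conclusions}

The twisted trace is determined by its two Baxter equations and one leading
coefficient. That coefficient is a scalar, and this is the reason for commutativity.
The mixed relations of~\cite{D2} follow from \eqref{pq} in the same way:
$\Q(u|v)\Q_+(u')$ is symmetric in $u,u'$, and $\Q_-(v')\Q(u|v)$ is symmetric in $v,v'$.

For the homogeneous chain, $\ell_k=\ell$ and $\delta_k=0$, formula \eqref{defR} gives
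$\RR^+_{k0}(1-\ell)=\RR^-_{k0}(\ell)=1$. Hence $\Q_-(v)=\Q(1-\ell|v)$ and
$\Q_+(u)=\Q(u|\ell)$, and these two operators inherit invariance and commutativity
from the Theorem.

The analytic continuation cannot be avoided. On the constant polynomial,
$\T_{mm}$ acts by the number $\prod_k(1-u_k^+)_m/(1-u_k^-)_m$. For generic $u$ it has exact
order $m^{-\sigma}$, so the trace diverges when $\re\sigma\le1$.

\appendix
\section{The defining equation of the R-matrix}

For completeness we verify the result of~\cite{D1} that identifies $\R_{k0}$ as the
R-matrix. Write $\LL_j(a,b)$ for the Lax operator in the variable $z_j$ with $u^+=a$,
$u^-=b$ and $2\ell=a-b$. Let $a-b=2\ell_k$, $a-d=v_k^+$ and $c-b=1-u_k^-$. The defining
equation is
\begin{equation}\label{RLL}
\R_{k0}\,\LL_k(a,b)\LL_0(c,d)=\LL_0(c,d)\LL_k(a,b)\,\R_{k0}.
\end{equation}
Put $\theta=z\dd$ and $\pi=\dd_0+\dd_k$. With $z=z_k-z_0$, the matrix
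$M(z_0)^{-1}\LL_k(a,b)\LL_0(c,d)M(z_0)$ equals
$$
\begin{pmatrix}(c-1)(\theta+a)&(\theta+a-d)\dd-\pi(\theta+a)\\
(c-1)z(\theta+a-b)&\theta(\theta+a-b-d-1)+bd-\pi z(\theta+a-b)\end{pmatrix}.
$$
With $z=z_0-z_k$, the matrix $M(z_k)^{-1}\LL_k(a,d)\LL_0(c,b)M(z_k)$ equals
$$
\begin{pmatrix}(\theta+a)(\theta+c)-b(\theta+1)-\pi z(\theta+c-b)&-(\theta+a-b)\dd-\pi(b-\theta)\\
d\,z(\theta+c-b)&d\,(b-\theta)\end{pmatrix}.
$$
An operator $\RR$ of the form \eqref{defR} with eigenvalues $(e)_n/(f)_n$ commutes with
$\theta$ and $\pi$, and satisfies
$$
\RR\,z(\theta+f)=z(\theta+e)\,\RR,\qquad \RR\,(\theta+e)\dd=(\theta+f)\dd\,\RR .
$$
So moving $\RR^-_{k0}$ through the first matrix interchanges $b$ and $d$, and moving
$\RR^+_{k0}$ through the second interchanges $a$ and $c$. Applying $\PP_{k0}$ gives
\eqref{RLL}.

\end{document}
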